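\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\olM}{\overline{M}}
\newcommand{\olX}{\overline{X}}
\newcommand{\olY}{\overline{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vee}{\mathcal{V}_{\mathrm{ee}}}
\newcommand{\Vb}{\mathcal{V}_{\mathrm{b}}}
\newcommand{\Dee}{\operatorname{Diff}_{\mathrm{ee}}}
\newcommand{\Db}{\operatorname{Diff}_{\mathrm{b}}}
\newcommand{\Hee}{H_{\mathrm{ee}}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ep}{\epsilon}
\newcommand{\pspec}{\operatorname{spec}_{\mathrm{pp}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
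\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Scattering on asymptotically symmetric spaces]
{Scattering theory on asymptotically symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the spectral and scattering theory of the Laplacian for geometric
perturbations of symmetric spaces of noncompact type, in any rank. The metrics
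are smooth up to the boundary of a compactification with corners. They need not
approach the symmetric metric along the walls of the Weyl chamber, so the
boundary faces can carry bound states, as the subsystems of an $N$-body
Hamiltonian do. We prove resolvent bounds up to the spectrum, show that the
spectrum above $|\varrho|^2$ is purely absolutely continuous, and prove
asymptotic completeness whenever the set of thresholds is countable. In rank
two, and in particular on $\SL(3)/\SO(3)$, completeness holds even when the
thresholds fill intervals.
\end{abstract}

\maketitle

\section{Introduction}

On a symmetric space $X=G/K$ of noncompact type, the spectral resolution of the
Laplacian is given by the Plancherel theorem of Harish-Chandra and Helgason.
That theorem depends on the group action, and is lost once the metric is
changed. Mazzeo and Vasy \cite{MV1,MV2,MV3} proposed to treat $X$ instead as a
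manifold with corners at infinity, and its Laplacian as a quantum $N$-body
Hamiltonian. The aim, stated in \cite{MV2}, was a scattering theory for
geometric perturbations of $X$ in rank greater than one. In this paper we prove
the basic theorems of such a theory in every rank: resolvent bounds on the
spectrum, absence of embedded eigenvalues above the top threshold, and
asymptotic completeness.

We first recall what is known. In rank one the theory is highly developed; see
\cite{MM,EMM} for the resolvent, \cite{Maz} for embedded eigenvalues, \cite{IS}
for wave operators, and \cite{Bor} for variable curvature at infinity. In higher
rank, the results of \cite{MV2,MV3} and the resolvent estimates of Kaizuka
\cite{Kai} concern the symmetric metric itself, and \cite{MV1} concerns exact
products. Biquard and Mazzeo \cite{BM} construct Green functions, away from the
spectrum, for perturbations of a product of two rank one spaces. Cano Garc\'ia
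\cite{Cano} proves asymptotic completeness for manifolds with a corner of
codimension two and product cylindrical ends, where no direction expands at
infinity. We know of no earlier result on the continuous spectrum for
perturbations of an irreducible higher rank space which persist along the walls.

We now describe the setting; precise definitions are in \S 2. The manifold $M$
is the interior of a compact manifold with corners $\olM$, with boundary
hypersurfaces $H_1,\dots,H_r$. The logarithms of their defining functions give a
proper map $\mu$ from $M$ to a chamber in a Euclidean space $\fa$ of dimension
$r$. To each nonempty $I\subset\{1,\dots,r\}$ correspond an open face $\fa_I^+$
of the chamber, spanning a subspace $\fa_I$, and an open corner $Y_I$ of $\olM$,
which fibres over a closed manifold $B_I$. We call a metric $g$
\emph{asymptotically symmetric} if it is an edge-to-edge metric, in a sense
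extending that of \cite{MV2}, and satisfies two orthogonality conditions at the
boundary. Let
\[
P=\Delta_g+V,\qquad V\in C^\infty(\olM;\RR),
\]
with $\Delta_g\geq0$. The model for $P$ at $Y_I$ is a product operator
\[
P_I=\Delta_{\fa_I}+P^I\quad\text{on}\quad Y_I\times\fa_I .
\]
Here $P^I$ is a family of operators $P^I_b$, $b\in B_I$, on the fibres. They are
of the same kind as $P$, of rank $r-|I|$, and play the role of subsystems. The
set of \emph{thresholds} is
\[
\cT=\bigcup_{I\neq\emptyset}\ \bigcup_{b\in B_I}\pspec(P^I_b),
\]
where $\pspec$ denotes the set of $L^2$ eigenvalues. For $I=\{1,\dots,r\}$ the
fibres are points, so $P^I$ is a function on $B_I$. We write $\lambda_0$ for its
maximum.

For $X$ itself, $\olM$ is the maximal Satake compactification, the $B_I$ are
flag manifolds, and the fibres are symmetric spaces of lower rank. If $V=0$ then
$\cT=\{\lambda_0\}$ and $\lambda_0=|\varrho|^2$, where $\varrho$ is half the sum
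of the positive roots. In general no group acts, the topology is not prescribed,
and the fibre metrics need not be symmetric.

Let $\cB^*$ be the space with norm
$\sup_{L\geq1}L^{-1/2}\|u\|_{L^2(|\mu|\leq L)}$. Its predual $\cB$ has norm
$\sum_{k\geq0}2^{k/2}\|f\|_{L^2(2^k\leq1+|\mu|<2^{k+1})}$.

\begin{thmA}
Let $(M,g)$ be asymptotically symmetric, of any rank.
\begin{enumerate}
\item All thresholds and eigenvalues of $P$ lie in $(-\infty,\lambda_0]$. The
eigenvalues, repeated according to multiplicity, can accumulate only at $\cT$.
\item Every real $\lambda\notin\cT\cup\pspec(P)$ has a complex neighbourhood in
which $(P-z)^{-1}:\cB\to\cB^*$, $z\notin\RR$, is uniformly bounded.
\end{enumerate}
In particular the spectrum in $(\lambda_0,\infty)$ is purely absolutely
continuous, and $P$ has no singular continuous spectrum if $\cT$ is countable.
\end{thmA}

To state the second theorem, let $\cH_I^\pm\subset L^2(Y_I\times\fa_I)$ consist
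of the functions with two properties: the Fourier transform in $\fa_I$ is
supported in $\pm\fa_I^+$, and almost every restriction to a fibre lies in the
closed span of the eigenfunctions of $P^I_b$. Let $J_I$ be multiplication by a
cutoff which equals $1$ near $\olY_I$ and is supported in a product
neighbourhood, regarded as a map into $L^2(M)$. We need a hypothesis (S) on the
fibration structure of $\olM$. It does not involve the metric, and it holds for
the compactification of every $G/K$.

\begin{thmB}
Suppose in addition that \textup{(S)} holds. Then the wave operators
\[
\Omega_I^\pm=\slim_{t\to\pm\infty}e^{itP}J_Ie^{-itP_I}:\cH^\pm_I\to L^2(M)
\]
exist and are isometries with mutually orthogonal ranges. They are complete,
\[
L^2_{\mathrm{ac}}(P)=\bigoplus_{I\neq\emptyset}\Ran\Omega_I^\pm ,
\]
in each of the following cases:
\begin{enumerate}
\item the rank is arbitrary and $\cT$ is countable;
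\item the rank is two and the function $P^{\{1,2\}}$ is constant.
\end{enumerate}
\end{thmB}

Case (i) applies whenever, for each $I$, the operators $P^I_b$ are unitarily
equivalent to one another. This is the analogue of the usual assumption of
constant indicial roots, and it holds on $\olX$ if the boundary values of $g$
and $V$ are $K$-invariant. If these operators are those of the symmetric metric,
there is a single channel, and the continuous part of $P$ is the multiplier
$|\xi|^2+|\varrho|^2$ on $L^2$ of the chamber times the Furstenberg boundary, as
in the Plancherel theorem. Otherwise there may be further channels, consisting
of waves which run along a wall while bound in the fibre.

Case (ii) covers the Laplacian of \emph{every} asymptotically symmetric metric
on the compactification of $\SL(3)/\SO(3)$, or of any other rank two symmetric
space. Here the bound state energies of the fibres may vary with $b$. Then there
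are whole intervals in which every energy is a threshold, something which does
not occur in the usual $N$-body problem.

\begin{rem}
When $\cT$ is uncountable we do not exclude singular continuous spectrum inside
$\cT$, and for $r\geq3$ we obtain only the weaker decomposition of
Theorem~\ref{thm:general}. We do not treat the meromorphic continuation of the
resolvent.
\end{rem}

\bigskip
\noindent{\bf Overview of the proof}

\noindent We borrow much from $N$-body theory, where completeness is due to
Sigal and Soffer \cite{SS}. The use of convex functions adapted to the collision
planes comes from Graf \cite{Graf} and Yafaev \cite{Y1}. The asymptotic velocity
and the Deift--Simon wave operators are used as in \cite{DG}, and the
exponential weights of \S 5 follow Froese and Herbst \cite{FH}. The $N$-body
analogue of Theorem A(ii) is in \cite{JP,AIIS}.

The new difficulties come from the angular directions, those along the bases
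$B_I$, which expand exponentially. First, the Hessian of $|\mu|^2$ in these
directions is unbounded, so its contribution to a commutator cannot be treated
as an error. It has a favourable sign if the vector field used in the commutator
points into the chamber. The nearest point projection onto a translate of the
chamber has this property, and by Langlands' combinatorial lemma it also has the
properties of Graf's vector field. It yields a bound on the kinetic energy
normal to each face. A compactness argument on $\olM$ then takes the place of
the inductive Mourre estimate.

Second, $P-P_I$ contains the angular Laplacian, which is not small relative to
$P$, however far out one goes. But under (S) the angular derivatives of a
solution grow only polynomially in time, while they enter $P-P_I$ with
coefficients which decay exponentially along outgoing trajectories.

Finally, inside a band of thresholds the compactness argument fails. In rank two
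we replace it by a Hardy inequality which is uniform in the band. At almost
every energy, this shows that slow waves carry a negligible part of the flux.

\bigskip
The paper is organized as follows. In \S 2 we define the class of spaces and
check that it contains the symmetric spaces. The commutator estimates are in
\S 3. Theorem A is proved in \S 4 and \S 5. In \S 6 we construct the wave
operators and prove case (i) of Theorem B, and \S 7 treats case (ii).

\section{Geometric preliminaries}

\subsection{The chamber}
Let $\fa$ be a Euclidean space with a basis $\alpha_1,\dots,\alpha_r$ such that
\begin{equation}\label{eq:obtuse}
\langle\alpha_j,\alpha_k\rangle\leq0,\qquad j\neq k,
\end{equation}
and let $\omega_1,\dots,\omega_r$ be the dual basis. We use two systems of
coordinates,
\[
v=\sum x_j\omega_j=\sum w_j\alpha_j,\qquad
x_j=\langle\alpha_j,v\rangle,\quad w_j=\langle\omega_j,v\rangle .
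\]
The chamber is $\cC=\{x_j\geq0\text{ for all }j\}$. Let $\fa_I^+$ be the set of
strictly positive combinations of the $\omega_j$, $j\in I$, with
$\fa_\emptyset^+=\{0\}$. These sets partition $\cC$. The span $\fa_I$ of
$\fa_I^+$ has orthocomplement $\fa^I$, with basis $\alpha_k$, $k\notin I$. For a
function $F$ on $\fa$ we write
\[
F_j=\partial F/\partial w_j=x_j(\nabla F),\qquad
F_{jk}=\partial^2F/\partial w_j\partial w_k .
\]

\subsection{The boundary fibration structure}
Let $\olM$ be a compact connected manifold with corners, with embedded boundary
hypersurfaces $H_1,\dots,H_r$, which need not be connected. Fix compatible
product neighbourhoods of the $H_j$, whose normal coordinates are defining
functions $\rho_j=e^{-x_j}\leq1$. The vector fields
$T_j=-\rho_j\partial_{\rho_j}$, defined near $H_j$, commute and satisfy
$T_jx_k=\delta_{jk}$. Put
\[
\mu=\sum x_j\omega_j:M\to\cC,\qquad w_j=\langle\omega_j,\mu\rangle,\qquad
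m=(1+|\mu|^2)^{1/2}.
\]
Let $\olY_I=\bigcap_{j\in I}H_j$, with interior $Y_I$; thus $Y_\emptyset=M$. As
usual $\Vb$ denotes the smooth vector fields tangent to all $H_j$.

\begin{Def}\label{def:ee}
An \emph{edge-to-edge structure} of rank $r$ is a Lie subalgebra and
$C^\infty(\olM)$-submodule $\Vee\subset\Vb$ with the following properties.
\begin{enumerate}
\item Near each point of $Y_I$ it is freely generated by the $T_j$, $j\in I$,
and by vector fields $\rho^{\nu_a}W_a$. Here $\{W_a\}$ is a local frame on
$Y_I$, and $\rho^{\nu}=\prod_{j\in I}\rho_j^{\nu_j}$ with integers $\nu_j\geq0$.
\item $\olY_I$ is a fibre bundle over a closed manifold $B_I$, with connected
fibres $\olM^I_b$, and the $W_a$ with $\nu_a=0$ span the vertical bundle.
\item Every fibre meets $H_1\cap\dots\cap H_r$, and the fibres of this last
corner are points.
\end{enumerate}
\end{Def}

Thus $\Vee$ is the space of sections of a vector bundle ${}^{\mathrm{ee}}T\olM$.
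Over $H_j$, the map $W\mapsto-[T_j,W]$ induces an endomorphism $\Lambda_j$ of
this bundle. It is diagonal in the frame (i), with eigenvalue $\nu_j$ on
$\rho^\nu W$.

\begin{Def}\label{def:metric}
A smooth positive definite metric $g$ on ${}^{\mathrm{ee}}T\olM$ is
\emph{asymptotically symmetric} if, for every $j$,
\begin{enumerate}
\item $\nabla w_j-T_j\in\rho_j\Vee$ near $H_j$;
\item the eigenspaces of $\Lambda_j$ are mutually orthogonal.
\end{enumerate}
\end{Def}

The additional hypothesis in Theorem B is the following.
\begin{enumerate}
\item[(S)] $\Vb$ is generated over $C^\infty(\olM)$ by vector fields $Z$ such
that $[Z,\Vee]\subset\Vee$.
\end{enumerate}

We write $\Dee^k$, $\Db^k$ and $\Hee^k$, $\Hb^k$ for the differential operators
and $L^2$-based Sobolev spaces defined by $\Vee$ and $\Vb$. The metric $g$ is
complete, and $\Vee$ is a Lie structure at infinity in the sense of \cite{ALN}.
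Integration by parts gives the usual global elliptic estimates. Thus $P$ is
essentially self-adjoint, $\Hee^k$ is the domain of $|P|^{k/2}$, and
$C_c^\infty(M)$ is dense in it.

All operators act on half-densities, so that $L^2$ is intrinsic. Vector fields
act by Lie derivative and are skew-symmetric. Inner products are linear in the
second argument. We put $|u|_1^2=|u|^2+\sum|Wu|^2$, where $W$ runs through a
finite set of generators of $\Vee$. Finally, $\theta:\RR\to[0,1]$ is a fixed
smooth function with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

\subsection{Symmetric spaces and their perturbations}
A product of asymptotically hyperbolic manifolds satisfies all of these
conditions, with orthogonal $\alpha_j$. The main example is the following.

\begin{prop}
Let $X=G/K$ be a symmetric space of noncompact type, with simple restricted
roots $\alpha_j$, and let $\olX$ be its closure in Oshima's compactification.
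Then $X$ is asymptotically symmetric, and \textup{(S)} holds.
\end{prop}

\begin{proof}
We use the following facts from \cite{Osh}. The group $G$ acts smoothly on
$\olX$, and the translates of one chart $\overline N\times[0,\infty)^r$ cover
$\olX$. In this chart $\bar ne^HK$ has coordinates $(\bar n,t)$, with
$t_j=e^{-\alpha_j(H)}$. The left invariant vector fields of $\overline NA$ are
spanned by $T_j^0=-t_j\partial_{t_j}$ and the fields $t^\nu E$, where
$E\in\mathfrak g_{-\alpha}$ and $\alpha=\sum\nu_j\alpha_j$. The corners fibre
over the flag manifolds of $G$, with compactified boundary symmetric spaces as
fibres.

In this frame the metric is constant, distinct root spaces are orthogonal, and
$T_j^0=\nabla\omega_j(H)$. Let $\Vee$ consist of the smooth vector fields of
bounded length. It is generated by the frame, and is $G$-invariant. Since
$\mathfrak g$ generates $\Vb$, (S) holds.

We need global product neighbourhoods. Let $\kappa:X\to\cC$ be the Cartan
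projection. Take a spherical representation $\pi$ whose highest weight is a
multiple $n\omega_j$, with unit highest weight vector $e$
\cite[Ch.~V, \S4]{Hel}. Then $e^{2n(\omega_j(\kappa)-\omega_j(H))}$ is the
largest eigenvalue of
\[
e^{-2n\omega_j(H)}\pi(\bar n)\pi(e^{2H})\pi(\bar n)^* .
\]
This matrix is polynomial in $t$. At $t_j=0$ it has rank one, because every
other weight is obtained from $n\omega_j$ by subtracting a sum of simple roots
which includes $\alpha_j$. So the largest eigenvalue is smooth near $H_j$, and
equals $|\pi(\bar n)e|^2$ on $H_j$. This last function is annihilated by
$E\in\mathfrak g_{-\alpha}$ when $\nu_j=0$. Hence
\[
T_j:=\nabla\omega_j(\kappa)\in T_j^0+t_j\Vee\quad\text{near }H_j .
\]
The flow of $T_j$ is $ke^HK\mapsto ke^{H+s\omega_j}K$, $H\in\cC$. The $T_j$
therefore commute, and define compatible product neighbourhoods.

Next extend $\omega_k|_\cC$ to a Weyl group invariant function on $\fa$, and
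convolve with a radial mollifier. The result defines a smooth $K$-invariant
function $w_k$ on $X$ \cite[Ch.~II, \S5]{Hel}. Where $\alpha_j(\kappa)$ is large,
only Weyl group elements fixing $\omega_j$ enter the convolution, so
$w_j=\omega_j(\kappa)$ and $T_jw_k=\langle\omega_j,\omega_k\rangle$ there. The
functions $x_k=\sum_l\langle\alpha_k,\alpha_l\rangle w_l$ then satisfy
$T_jx_k=\delta_{jk}$. After adding constants, the $e^{-x_k}$ are the required
defining functions.

It remains to find a frame as in Definition~\ref{def:ee}(i). Near a point of
$Y_I$, each element of the left invariant frame is $\rho^\nu$ times a smooth
b-vector field. Its leading homogeneous part is a limit of rescaled pull-backs
under the flows of the $T_j$. It lies in $\Vee$, because $\Vee$ is closed in
$C^\infty$ and invariant under these flows. These leading parts still form a
frame, since their determinant relative to a frame of $\Vb$ vanishes to the same
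order. Subtracting multiples of the $T_j$ puts them in the required form.
Finally, $\Lambda_j$ can be computed from $T_j^0$, so its eigenspaces are
orthogonal.
\end{proof}

The conditions in Definition~\ref{def:metric} leave a great deal of freedom.
Take $X=\SL(3)/\SO(3)$, normalized as in \cite{MV2}, so that
$|\varrho|^2=1/3$. Over $Y_{\{1\}}$ there is an orthogonal splitting
\[
{}^{\mathrm{ee}}T\olX=\RR T_1\oplus T\HH^2\oplus\Ran\Lambda_1 .
\]
The metrics on the last two summands can be changed at will over a compact
subset of $Y_{\{1\}}$. If only the fibre metric is changed, to $g_b$ say, and
$V=0$, then $P^{\{1\}}_b=\Delta_{g_b}+1/4$. When $g_b$ contains a large flat
disc, this operator has an eigenvalue below $1/3$. If $g_b$ depends on $b$, that
eigenvalue will in general sweep out an interval.

\subsection{Product models}
Write $\mu=\mu_I+\mu^I\in\fa_I\oplus\fa^I$. The component $\mu^I$ depends only
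on the $x_k$, $k\notin I$. Using $\mu_I$ as second coordinate, we identify the
interior of a neighbourhood of $\olY_I$ with an open subset of
$M_I=Y_I\times\fa_I$. Then $T_j$, $j\in I$, generates translation by $\omega_j$.
The \emph{leading part} at $\olY_I$ of a b-differential operator is obtained by
setting $\rho_j=0$, $j\in I$, in its coefficients. It is a translation invariant
operator on $M_I$, and taking leading parts is an algebra homomorphism. We define
$P_I$ to be the leading part of $P$.

Put $p_j=\frac i2[P,w_j]=-i\nabla w_j$. By Definition~\ref{def:metric}(i),
\begin{equation}\label{eq:gjk}
g_{jk}:=g(\nabla w_j,\nabla w_k)\quad\text{satisfies}\quad
g_{jk}-\langle\omega_j,\omega_k\rangle\in\rho_jC^\infty\cap\rho_kC^\infty .
\end{equation}
The angular vector fields at $H_j$ form the ideal $\cN_j=\Vee\cap\rho_j\Vb$ of
$\Vee$.

\begin{lemma}\label{lem:models}
We have $P_I=\Delta_{\fa_I}+P^I$, where $P^I$ acts along the fibres. For
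$|I|<r$, each $P^I_b$ is the Laplacian of an asymptotically symmetric metric of
rank $r-|I|$ plus a smooth potential, and its thresholds are thresholds of $P$.
Moreover, there are finitely many $N_{ja}\in\cN_j$, which together with
$\rho_j\Vee$ generate $\cN_j$, such that
\begin{equation}\label{eq:Dp}
i[P,p_j]\in2\sum_aN_{ja}^*N_{ja}+\rho_j\Dee^2 .
\end{equation}
Near $\olY_I$,
\begin{equation}\label{eq:diff}
P-P_I\in\sum_{j\in I}\Big(\sum_a\Dee^1N_{ja}+\rho_j\Dee^2\Big)
\subset\sum_{j\in I}\rho_j\Db^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $P$ as a polynomial in a frame as in Definition~\ref{def:ee}(i). Then
$P_I$ is obtained by freezing the coefficients and deleting all monomials with a
factor in some $\cN_j$, $j\in I$. Since $\cN_j$ is an ideal, such a factor can
be moved to the right. This gives \eqref{eq:diff} for any generators $N_{ja}$.

By Definition~\ref{def:metric}(i), the principal symbol of $P_I$ is the sum of
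that of $\Delta_{\fa_I}$ and a dual metric on the fibres. A real symmetric
operator of order two is determined by its principal symbol up to a potential,
so $P_I$ has the stated form. The fibre inherits an edge-to-edge structure by
restriction, with the roots $\alpha_k\in\fa^I$, $k\notin I$. Its $k$th weight
function is $\langle\omega_k,\mu^I\rangle$, which differs from $w_k$ by a
function of $\mu_I$, so Definition~\ref{def:metric}(i) is inherited. Its dual
metric is the image of $g^{-1}$ under restriction, and restriction commutes with
$\Lambda_k$, so (ii) is inherited too. Taking leading parts twice shows that the
subsystems of $P^I_b$ are among the $P^J_{b'}$, $J\supset I$.

Finally, near a point of $H_j$ choose an orthonormal frame $e_a$ with
$[T_j,e_a]\in-\nu_ae_a+\rho_j\Vee$. Then $P+\sum e_a^2$ is a smooth function, so
modulo $\rho_j\Dee^2$,
\[
i[P,p_j]\equiv-[T_j,P]\equiv2\sum\nu_a\,e_a^*e_a .
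\]
Take for the $N_{ja}$ the fields $\chi\sqrt{\nu_a}\,e_a$ with $\nu_a>0$, where
the functions $\chi^2$ form a partition of unity near $H_j$. The derivatives
$e_a\chi$ are then $O(\rho_j)$, and \eqref{eq:Dp} follows.
\end{proof}

We abbreviate $N_ju=(N_{ja}u)_a$. Since $B_I$ is compact, the commutator and
propagation estimates below hold for the $P^I_b$ uniformly in $b$.

\section{Commutator estimates}

\subsection{The virial identity}
We identify a smooth real function $F$ on $\cC$ with $F\circ\mu$, and write
$\bD A=i[P,A]$ and $\{A,B\}=AB+BA$. Thus $\bD F=\sum\{F_j,p_j\}$.

\begin{lemma}\label{lem:virial}
For $u,v\in C_c^\infty(M)$,
\[
\langle v,\bD^2F\,u\rangle=\int\Big(4\sum_{j,k}F_{jk}\,\overline{p_jv}\,p_ku
+4\sum_jF_j\,\overline{N_jv}\cdot N_ju-(\Delta_\fa^2F)\,\bar vu\Big)+\mathcal R,
\]
where
$|\mathcal R|\leq C\sum_j\sum_{|\beta|\leq3}\int\rho_j|\partial^\beta F_j|\,
|v|_1|u|_1$.
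\end{lemma}

\begin{proof}
By the Leibniz rule,
$\bD^2F=\sum\{\{F_{jk},p_k\},p_j\}+\sum\{F_j,\bD p_j\}$. The first sum equals
\[
4\sum p_jF_{jk}p_k+\sum[p_j,[p_k,F_{jk}]].
\]
Since $i[p_j,F]=\sum_kg_{jk}F_k$, by \eqref{eq:gjk} the double commutator is
$-\Delta_\fa^2F$ up to an error of the stated kind. In the second sum use
\eqref{eq:Dp} and integrate by parts once. The commutator $[N_{ja},F_j]$ is
$O(\rho_j|\partial F_j|)$, because $N_{ja}\in\rho_j\Vb$.
\end{proof}

If the derivatives of $F$ are bounded, the lemma extends to $u,v\in\Hee^1$. If
also $u\in\Hee^2$ and $(P-z)u=f$, with $z$ in a bounded set, then
\begin{equation}\label{eq:upper}
|\langle u,\bD^2F\,u\rangle|\leq C\sup(|F'|+|F''|)\int|u|_1|f| .
\end{equation}
Indeed, the left side is at most
$2|\langle\bD F\,u,f\rangle|+2|\im z|\,|\langle u,\bD F\,u\rangle|$, and pairing
the equation with $u$ gives $|\im z|\,\|u\|_{\Hee^1}^2\leq C\int|u||f|$.

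\subsection{Convex functions on the chamber}
Lemma~\ref{lem:virial} is useful when $F$ is convex, $F_j\geq0$, and $F_j$
vanishes near the wall $x_j=0$. We now construct such functions.

Let $\Pi:\fa\to\cC$ be the nearest point projection. Every $v\in\fa$ can be
written uniquely as
\[
v=\sum_{j\in J}s_j\omega_j-\sum_{k\notin J}c_k\alpha_k,\qquad s_j>0,\ c_k\geq0,
\]
and the first sum is $\Pi v$. This is Langlands' lemma \cite{Lan}; it is the
decomposition of $v$ with respect to $\cC$ and its polar cone. By
\eqref{eq:obtuse}, $0\leq x_j(\Pi v)\leq x_j(v)_+$. The function
$\frac12|\Pi v|^2$ is convex and has Lipschitz gradient $\Pi v$. Almost
everywhere, its Hessian is the orthogonal projection onto $\fa_J$.

Fix a smooth probability density $\beta_0$ supported in
$\{1\leq x_j\leq2\text{ for all }j\}$, and put
\[
f_\ep(v)=\frac12\int|\Pi(v-\ep a)|^2\beta_0(a)\,da .
\]
This is smooth and convex, $f_\ep(0)=0$, and on all of $\fa$
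\begin{equation}\label{eq:f1}
0\leq x_j(\nabla f_\ep)\leq(x_j-\ep)_+,\qquad
|\partial^\beta f_\ep|\leq C_\beta\,\ep^{2-|\beta|}\quad(|\beta|\geq2).
\end{equation}
If $v\in\cC$, then $|\Pi(v-\ep a)-v|\leq C\ep$. So there is $C_0$ such that
$x_j(v)\geq C_0\ep$ implies $x_j(\Pi(v-\ep a))\geq\ep$, and in particular
$j\in J$. Hence, on $\cC$,
\begin{equation}\label{eq:f2}
\nabla f_\ep(v)=v+O(\ep),\qquad
f_\ep''(v)[\zeta]\geq c\sum_{j:\,x_j(v)\geq C_0\ep}w_j(\zeta)^2 ,
\end{equation}
where $f''[\zeta]$ denotes the Hessian as a quadratic form.

We also need a version with bounded gradient. For $v\in\cC$ and $s>0$, define
$\ell=\ell_\ep(v,s)\geq s$ by
\[
2f_\ep(v/\ell)+(s/\ell)^2=1 .
\]

\begin{lemma}\label{lem:ell}
There is $\ep_0>0$ such that, for $\ep\leq\ep_0$, the function $\ell$ is smooth,
convex and homogeneous of degree one in $(v,s)$. With constants independent of
$\ep$:
\begin{enumerate}
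\item $\frac12|(v,s)|\leq\ell\leq2|(v,s)|$ and
$\nabla\ell=(v,s)/|(v,s)|+O(\ep)$;
\item $|\partial^\beta\ell|\leq C_\beta\,\ep^{2-|\beta|}\ell^{1-|\beta|}$ for
$|\beta|\geq2$;
\item $0\leq\ell_j\leq C(x_j/\ell-\ep)_+$, and $\ell_j\geq c\ep$ where
$x_j\geq C_0\ep\ell$;
\item $\ell''[\zeta]\geq c\,s^2\ell^{-3}
\sum_{j:\,x_j\geq C_0\ep\ell}w_j(\zeta)^2$ for $\zeta\in\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(v,s)=2f_\ep(v)+s^2$, so that $\ell$ is the Minkowski functional of the
convex set $\{\Phi\leq1\}$. At $q=(v,s)/\ell$ we have
$\nabla\Phi(q)=2q+O(\ep)$ and $|q|=1+O(\ep)$, by \eqref{eq:f2}. Implicit
differentiation gives
\[
\nabla\ell=\frac{\nabla\Phi(q)}{\langle q,\nabla\Phi(q)\rangle},\qquad
\ell''[\zeta]=\frac{2f_\ep''(v/\ell)[\zeta-\dot\ell\,v/\ell]
+2(s/\ell)^2\dot\ell^2}{\ell\,\langle q,\nabla\Phi(q)\rangle},
\]
where $\dot\ell=d\ell(\zeta)$. The first formula and \eqref{eq:f1} give
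(i)--(iii). For (iv), combine the second formula with \eqref{eq:f2} and the
inequality
$f_\ep''[\zeta]\leq2f_\ep''[\zeta-\dot\ell v/\ell]+C\dot\ell^2$.
\end{proof}

For $1\leq R\leq\ep_0L$ put
\[
F^{R,L}(v)=L\,\ell_{R/L}(v,L),\qquad
\cK_{R,L}(u)=\sum_j\int_{x_j\geq2C_0R,\ |\mu|\leq L}\big(|p_ju|^2+|N_ju|^2\big).
\]
We write $\cK_R=\cK_{R,\infty}$. This is the normal and angular kinetic energy
near the faces, counted only at distance of order $R$ or more from the
corresponding walls.

\begin{prop}\label{prop:lower}
For $u\in\Hee^1$, with constants independent of $R$ and $L$,
\[
\langle u,\bD^2F^{R,L}u\rangle\geq c\,\cK_{R,L}(u)
-CR^{-2}\int(1+|\mu|/L)^{-3}|u|_1^2 .
\]
The first and second derivatives of $F^{R,L}$ are $O(L)$ and $O(1)$.
\end{prop}

\begin{proof}
The first two terms in Lemma~\ref{lem:virial} are pointwise nonnegative, and
they dominate $c\,\cK_{R,L}$ by Lemma~\ref{lem:ell}(iii) and (iv). By (ii), the
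fourth derivatives of $F=F^{R,L}$ are $O(R^{-2}(L/\ell)^3)$. The function $F_j$
is supported in $x_j\geq R\ell/L$. There, for $|\beta|\leq3$,
\[
\rho_j|\partial^\beta F_j|\leq Cx_je^{-x_j}\leq Cx_j^{-3}
\leq CR^{-3}(L/\ell)^3 .\qedhere
\]
\end{proof}

\section{The resolvent on the spectrum}

\subsection{Compactness away from thresholds}
An approximate eigenfunction which escapes to a face, and has no kinetic energy
in the normal and angular directions there, must resemble a bound state of a
fibre. The next proposition makes this precise.

\begin{prop}\label{prop:compact}
Let $\lambda\notin\cT$. Suppose that $u_n\in\Hee^2$, $\|u_n\|=1$,
$\|(P-\lambda)u_n\|\to0$, and
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\cK_R(u_n)=0 .
\]
Then a subsequence of $u_n$ converges in $L^2(M)$.
\end{prop}

\begin{proof}
Replacing $u_n$ by $1_{[\lambda-1,\lambda+1]}(P)u_n$ changes it by $o(1)$ in
$\Hee^2$, so we may assume that $u_n$ is bounded in $\Hee^3$. Pass to a
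subsequence such that $|u_n|^2$ converges weakly to a probability measure $\nu$
on $\olM$. By Rellich's theorem, it suffices to show that $\nu(\Sigma)=0$ for
every $I\neq\emptyset$ and every relatively compact open set
$\Sigma\subset Y_I$.

We claim that for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:fibre}
\|v\|^2_{L^2(\Sigma\cap M^I_b)}\leq\delta\|v\|^2
+C_\delta\|(P^I_b-\lambda)v\|^2
\end{equation}
for all $b\in B_I$ and all $v$ in the domain of $P^I_b$. If not, there are
$b_n\to b$ and $v_n$, of norm $1$ on $\Sigma$ and of total norm at most
$\delta^{-1/2}$, with $(P^I_{b_n}-\lambda)v_n\to0$. Trivialize the bundle near
$b$. By local elliptic regularity, a subsequence converges locally to a nonzero
$L^2$ solution of $(P^I_b-\lambda)v=0$. This contradicts $\lambda\notin\cT$.

Now let $R$ be large and $v_n=u_n\prod_{j\in I}\theta(x_j/2C_0R)$. Then
$\|(P-\lambda)v_n\|\leq C/R+o(1)$, and for $j\in I$,
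\[
\|p_jv_n\|+\|N_jv_n\|\leq C\,\cK_R(u_n)^{1/2}+C/R .
\]
Since $v_n$ is bounded in $\Hee^3$, interpolation shows that $p_jv_n$ and
$N_jv_n$ are also small in $\Hee^1$. The operator $\Delta_{\fa_I}$ is a
quadratic form in the $T_j$, $j\in I$, and $T_j-ip_j\in\rho_j\Dee^1$. Together
with \eqref{eq:diff}, this gives
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\|(P^I-\lambda)v_n\|_{L^2(M_I)}=0 .
\]
Integrate \eqref{eq:fibre} over $B_I\times\fa_I$. Since $v_n=u_n$ near $\Sigma$,
letting $n\to\infty$ and then $R\to\infty$ gives $\nu(\Sigma)\leq\delta$.
\end{proof}

\begin{cor}\label{cor:mourre}
The eigenvalues of $P$, repeated according to multiplicity, accumulate only at
$\cT$. If $\lambda\notin\cT\cup\pspec(P)$, then for every $A$ there are $n$ and
$C_A$ such that
\begin{equation}\label{eq:mourre}
A\|u\|^2\leq\sum_{R=1,2,4,\dots,2^n}R\,\cK_R(u)+C_A\|(P-\lambda)u\|^2,
\qquad u\in\Hee^2 .
\end{equation}
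\end{cor}

\begin{proof}
For an eigenfunction, \eqref{eq:upper} and Proposition~\ref{prop:lower} give
$\cK_R(u)\leq CR^{-2}\|u\|_{\Hee^1}^2$ on letting $L\to\infty$. So
Proposition~\ref{prop:compact} excludes an orthonormal sequence of
eigenfunctions whose eigenvalues converge to a point outside $\cT$.

If \eqref{eq:mourre} failed for every $n$, with $C_A=n$, we would obtain unit
vectors $u_n$ with $(P-\lambda)u_n\to0$ and $\limsup_n\cK_R(u_n)\leq A/R$ for
dyadic $R$. A subsequence would then converge to an eigenfunction.
\end{proof}

\subsection{The resolvent bound}

\begin{proof}[Proof of Theorem A(ii)]
Let $f\in\cB$, $z\notin\RR$, $|z-\lambda|\leq\delta\leq1$, and $u=(P-z)^{-1}f$.
Given $A$, take $n$ as in \eqref{eq:mourre} and $L_0\geq2^n/\ep_0$. The number
\[
S=\sup_{L\geq L_0}L^{-1}\int_{|\mu|\leq L}|u|_1^2
\]
is finite. By \eqref{eq:upper} and Proposition~\ref{prop:lower}, for $L\geq L_0$
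and $R\leq2^n$,
\[
\cK_{R,L}(u)\leq CR^{-2}LS+CL\int|u|_1|f| .
\]
Apply \eqref{eq:mourre} to $(1-\theta(2|\mu|/L))u$. Since
$\sum R\cdot R^{-2}\leq2$, we obtain
\[
\frac AL\int_{|\mu|\leq L/2}|u|^2\leq CS
+C_A\Big((\delta^2+L_0^{-2})S+\int|u|_1|f|+\|f\|^2\Big),
\]
with $C$ independent of $A$. The equation also gives
\[
\int_{|\mu|\leq L/4}|u|_1^2\leq C\int_{|\mu|\leq L/2}|u|^2+C\|f\|^2 .
\]
Taking the supremum over $L\geq4L_0$, we may therefore replace the left side of
the previous inequality by $cAS$. Choose $A$ large, and then $\delta$ small and
$L_0$ large. This gives
\[
S\leq C\int|u|_1|f|+C\|f\|^2\leq CS^{1/2}\|f\|_\cB+C\|f\|_\cB^2 ,
\]
and hence $\|u\|_{\cB^*}\leq C\|f\|_\cB$.
\end{proof}

By Kato's theory of smooth operators \cite[\S XIII.7]{RS}, such a $\lambda$ lies
in an open interval $U$ in which the spectrum is absolutely continuous, and
\begin{equation}\label{eq:kato}
\int_\RR\|1_{|\mu|\leq L}\,e^{-itP}1_U(P)u\|^2dt\leq CL\|u\|^2,\qquad L\geq1 .
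\end{equation}

\section{Absence of embedded eigenvalues}

\begin{thm}\label{thm:eig}
If $\lambda>\sup\cT$, $u\in L^2(M)$ and $Pu=\lambda u$, then $u=0$.
\end{thm}

This completes the proof of Theorem A. Indeed, by Lemma~\ref{lem:models} and
induction on the rank, every $P^I_b$ has its eigenvalues in
$(-\infty,\lambda_0]$. So $\sup\cT=\lambda_0$, and the theorem applies to all
$\lambda>\lambda_0$.

The proof has two steps, both based on one identity. Let $\phi$ and $F$ have
bounded derivatives, put $B=\bD\phi$, and suppose that a multiple $v$ of
$e^\phi u$ lies in $L^2$. Then
\begin{equation}\label{eq:conj}
(P-\lambda-|\nabla\phi|^2+iB)v=0 ,
\end{equation}
so $v\in\Hee^k$ for all $k$. Pairing this equation with $\bD F\,v$ gives
\begin{equation}\label{eq:FH}
\langle v,\bD^2F\,v\rangle+2\int g(\nabla F,\nabla|\nabla\phi|^2)\,|v|^2
+2\re\langle\bD F\,v,Bv\rangle=0 .
\end{equation}

\begin{lemma}
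Under the hypotheses of Theorem~\ref{thm:eig}, $e^{\tau m}u\in L^2$ for all
$\tau$.
\end{lemma}

\begin{proof}
Suppose that $\tau_0=\sup\{\tau:e^{\tau m}u\in L^2\}$ is finite. For
$\gamma,\sigma\in(0,1)$ put
\[
\tau=\max(\tau_0-\gamma/2,0),\qquad
\phi=\tau m+\frac{\gamma m}{1+\sigma m},\qquad v=\frac{e^\phi u}{\|e^\phi u\|}.
\]
All constants below are independent of $\gamma$ and $\sigma$. By
\eqref{eq:conj}, $v$ is bounded in $\Hee^2$. Since $\tau+\gamma>\tau_0$, we have
$v\to0$ locally in $C^\infty$ as $\sigma\to0$. As a function of $m$, the weight
satisfies
\[
|\phi'-\tau_0|\leq\gamma,\qquad m|\phi''|\leq2\gamma,\qquad
|\phi^{(k+1)}|\leq C_km^{-k}\phi' .
\]
Also $m^2|\nabla m|^2=\sum g_{jk}x_jx_k$. So by \eqref{eq:gjk}, the function
$|\nabla m|^2-1$ and its gradient are $O(m^{-2})$.

Use \eqref{eq:FH} with $F=F^{R,L}$. Since $|\nabla F|\leq Cm$, the second term
is $O(\gamma+\int m^{-1}|v|^2)$. For the third term let
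$\Psi=L(L^2+|\mu|^2)^{1/2}$. This is a function of $m$, with
$|\Psi^{(k)}|\leq C_km^{2-k}$ for $k\geq1$. By Lemma~\ref{lem:ell}(i), the first
order operator $\bD F-\bD\Psi$ has coefficients $O(R)$. With
$\kappa=\Psi'/\phi'$ we have $\bD\Psi=\frac12\{\kappa,B\}$, and hence
\[
2\re\langle\bD\Psi\,v,Bv\rangle
=2\int\kappa|Bv|^2+\tfrac12\langle v,[B,[B,\kappa]]v\rangle .
\]
Here $B=-2i\nabla\phi$ and
$(\nabla\phi)\kappa=|\nabla m|^2(\Psi''-\Psi'\phi''/\phi')$. By the bounds above,
the double commutator is $O(m^{-1})$. Now apply Proposition~\ref{prop:lower} and
let $L\to\infty$, so that $\kappa\to m/\phi'\geq cm$. We obtain
\[
\cK_R(v)+\int m|Bv|^2\leq
C\Big(R^{-2}+\gamma+\int m^{-1}|v|^2+R\|Bv\|\Big).
\]
The case $R=1$ shows that $\int m|Bv|^2$ is bounded, so $\|Bv\|\to0$ as
$\sigma\to0$. Choose $\gamma_n\to0$, and then $\sigma_n\to0$ sufficiently fast.
The resulting unit vectors $v_n$ tend to zero locally, and satisfy
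\[
\|(P-\lambda-\tau_0^2)v_n\|\to0,\qquad\limsup_n\cK_R(v_n)\leq CR^{-2}.
\]
Since $\lambda+\tau_0^2\notin\cT$, this contradicts
Proposition~\ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Let $\ell=\ell_{\ep_0}(\mu,1)\geq1$, and use \eqref{eq:FH} with
\[
F=\phi=\tau(\ell-\log\ell),\qquad v=e^\phi u,\qquad\tau\geq1 .
\]
The third term is nonnegative. On $\cC$ the function $\phi$ is convex, and
$\phi_j\geq0$ is supported where $\rho_j\leq e^{-\ep_0\ell}$. So by
Lemma~\ref{lem:virial} the first term is at least
\[
-C\tau\int\big(\ell^{-3}|v|^2+e^{-\ep_0\ell}|v|_1^2\big).
\]
Pairing \eqref{eq:conj} with $e^{-\ep_0\ell}v$ shows that
$\int e^{-\ep_0\ell}|v|_1^2\leq C\tau^2\int e^{-\ep_0\ell}|v|^2$.

By \eqref{eq:gjk}, the function $g(\nabla\phi,\nabla|\nabla\phi|^2)$ equals its
Euclidean counterpart $2\phi''[\nabla\phi]$ up to $O(\tau^3e^{-\ep_0\ell})$. The
latter is nonnegative, and is at least $c\tau^3\ell^{-2}$ for large $\ell$,
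because $\ell$ is convex and $(s-\log s)''=s^{-2}$. Dividing by $\tau^3$, we find
$S$ and $C$, independent of $\tau$, such that
\[
\int_{\ell\geq S}\ell^{-2}e^{2\phi}|u|^2\leq C\int_{\ell\leq S}e^{2\phi}|u|^2 .
\]
Letting $\tau\to\infty$ gives $u=0$ for $\ell>S$. Since $M$ is connected, $u=0$
by unique continuation.
\end{proof}

\section{Wave operators}

We consider $t\to+\infty$; the other sign follows by complex conjugation. In
this section $\bD=\partial_t+i[P,\cdot]$.

\subsection{Angular regularity}
On $M_I$ we define $\Hee^k$ and $\Hb^k$ using the leading parts of the elements
of $\Vee$ and $\Vb$. Thus $\Hee^k(M_I)$ is the domain of $|P_I|^{k/2}$.

\begin{lemma}\label{lem:b}
If \textup{(S)} holds, then
$\|e^{-itP}u\|_{\Hb^k}\leq C_k(1+|t|)^k\|u\|_{\Hb^{2k}}$. The same is true for
$P_I$ on $M_I$.
\end{lemma}

\begin{proof}
Let $Z^l$ denote a product of $l$ vector fields as in (S). Every element of
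$\Db^k$ is a sum of terms $QZ^l$ with $Q\in\Dee^{k-l}$. It therefore suffices to
show that, for all $n$,
\[
\|Z^le^{-itP}u\|_{\Hee^n}\leq C(1+|t|)^l\|u\|_{\Hb^{n+2l}} .
\]
For $l=0$ this is conservation of energy. Since $[Z,\Dee^2]\subset\Dee^2$, the
commutator $[Z^l,P]$ is a sum of terms $QZ^{l'}$ with $Q\in\Dee^2$ and $l'<l$.
The claim follows by induction from Duhamel's formula. The computation is
justified by taking difference quotients along the flow of $Z$, which preserves
$\Vee$ and hence every $\Hee^n$. For $P_I$, use the leading parts of the $Z$.
\end{proof}

\subsection{Propagation estimates}
Put $q_j=2p_j-w_j/t$. Suppose that $F$ has bounded derivatives, and that $F_j=0$
for $x_j\leq\ep$. Let $\Phi(t)=tF(\mu/t)$. Adding the terms
$\partial_t^2\Phi+2i[P,\partial_t\Phi]$ to Lemma~\ref{lem:virial} completes the
square:
\begin{equation}\label{eq:D2}
\bD^2\Phi=\frac1t\sum_{j,k}q_jF_{jk}(\mu/t)q_k
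+4\sum_jN_j^*F_j(\mu/t)N_j+O(t^{-3}),\qquad t\geq1,
\end{equation}
where the error is measured as a form on $\Hee^1$. For $\delta>0$ define
\[
e_t(u)=\sum_j\int_{x_j\geq\delta t,\ |\mu|\leq t/\delta}
\big(t^{-1}|q_ju|^2+|N_ju|^2\big).
\]

\begin{lemma}\label{lem:prop}
We have $\int_1^\infty e_t(e^{-itP}u)\,dt\leq C_\delta\|u\|^2_{\Hee^1}$. The same
is true for $P_I$, with $p_j$ and $N_j$ replaced by their leading parts.
\end{lemma}

\begin{proof}
Take $\Phi=\ell_\ep(\mu,t)$, with $\ep$ so small that $C_0\ep\Phi\leq\delta t$
when $|\mu|\leq t/\delta$. The form $\bD\Phi$ is bounded on $\Hee^1$, uniformly
in $t$. By \eqref{eq:D2} and Lemma~\ref{lem:ell},
$\langle u,\bD^2\Phi\,u\rangle\geq c\,e_t(u)-Ct^{-3}\|u\|^2_{\Hee^1}$. Now
integrate along the evolution.

For $P_I$ and $j\in I$, the leading part of $N_j$ is zero, and $q_j$ acts on the
free factor $\fa_I$. The estimate for these $q_j$ follows in the same way from
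$\Phi=(t^2+|\mu_I|^2)^{1/2}$, and holds on all of $|\mu_I|\leq t/\delta$. For
$k\notin I$, the operator $q_k$ is the corresponding operator of the fibre plus
a combination of the $q_j$, $j\in I$. The leading parts of the $N_{ka}$ are
combinations of the angular fields of the fibre, up to terms $O(\rho_k)$. So the
remaining terms are controlled by the first part of the lemma, applied to
$P^I_b$ and integrated over $B_I\times\fa_I$.
\end{proof}

\begin{prop}\label{prop:DS}
Let $h\in C_c(\fa)$ be supported in $\{x_j>0,\ j\in I\}$, and assume
\textup{(S)} if $I\neq\emptyset$. Then the limits
\[
\slim_{t\to\infty}e^{itP}h(\mu/t)e^{-itP_I},\qquad
\slim_{t\to\infty}e^{itP_I}h(\mu/t)e^{-itP}
\]
exist. Here $P_\emptyset=P$.
\end{prop}

\begin{proof}
We may assume that $h$ is smooth. Let $F=h\circ\nabla f_\ep$. By \eqref{eq:f1},
$F=0$ if $x_j\leq\ep$ for some $j\in I$. Also $F_j=0$ on $\{x_j\leq\ep\}$ for
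every $j$, because $\partial f_\ep/\partial w_j$ vanishes identically there. By
\eqref{eq:f2}, $F|_\cC$ has compact support and $|F-h|\leq C\ep$ on $\cC$. It
therefore suffices to prove the result for $F$. For large $t$, the function
$\Phi=tF(\mu/t)$ is supported in the common part of $M$ and $M_I$, and
$\rho_j\leq e^{-\ep t}$ on its support for $j\in I$.

Let $(A,A')$ be $(P,P_I)$ or $(P_I,P)$. Let $u\in C_c^\infty$ and
$u_t=e^{-itA'}u$, and write $\bD_A=\partial_t+i[A,\cdot]$. By Lemma~\ref{lem:b},
replacing a b-differential operator by its leading part changes its value on
$u_t$ by $O(e^{-ct})$ in $L^2(\supp\Phi)$. Hence
\begin{align*}
\frac d{dt}\,e^{itA}\Phi u_t&=\Psi(t)+O(e^{-ct}),
&\Psi(t)&:=e^{itA}(\bD_A\Phi)u_t,\\
\Psi'(t)&=e^{itA}(\bD_A^2\Phi)u_t+O(e^{-ct}).
\end{align*}
Let $v$ be a unit vector in the form domain $\Hee^1$ of $A$, and
$v_t=e^{-itA}v$. Formula \eqref{eq:D2} holds for $A$, by taking leading parts if
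$A=P_I$. In the factors acting on $u_t$, we may exchange the operators $q_j$,
$N_j$ belonging to $A$ for those belonging to $A'$. Thus, for small $\delta$,
\[
|\langle v,\Psi'(t)\rangle|\leq
C\,e^A_t(v_t)^{1/2}\big(e^{A'}_t(u_t)^{1/2}+e^{-ct}\big)+Ct^{-3}.
\]
By Lemma~\ref{lem:prop}, the integral of the right side over $[T,\infty)$ tends
to zero as $T\to\infty$, uniformly in $v$. So $\Psi(t)$ converges in the dual of
$\Hee^1$. It is also bounded in $\Hee^1$, by conservation of the $\Hee^2$ norm
of $u_t$ and the same exchange. Hence it converges in $L^2$. Therefore
$e^{itA}F(\mu/t)u_t=t^{-1}e^{itA}\Phi u_t$ converges to the same limit.
\end{proof}

\subsection{Asymptotic completeness}
Take $I=\emptyset$ in Proposition~\ref{prop:DS}. The limits define a
$*$-homomorphism on $C_0(\cC)$, whose range commutes with $e^{isP}$. It is
nondegenerate, since $\|m\,e^{-itP}u\|=O(t)$ for $u\in C_c^\infty$. So there is
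a vector $\sv$ of commuting self-adjoint operators, the \emph{asymptotic
velocity}, with joint spectrum in $\cC$, such that
\[
h(\sv)=\slim_{t\to\infty}e^{itP}h(\mu/t)e^{-itP}.
\]
Let $\cZ(P)=\Ran1_{\{0\}}(\sv)$. For a fibre which is a point, $\cZ$ is the
whole space.

\begin{thm}\label{thm:general}
Assume \textup{(S)}, and define $\widetilde\cH_I$ like $\cH_I^+$, with
$\cZ(P^I_b)$ in place of the span of the eigenfunctions. Then
$\widetilde\Omega_I=\slim e^{itP}J_Ie^{-itP_I}$ exists on $\widetilde\cH_I$ and
maps it unitarily onto $\Ran1_{\fa_I^+}(\sv)$. Consequently
\[
L^2(M)=\cZ(P)\oplus\bigoplus_{I\neq\emptyset}\Ran\widetilde\Omega_I .
\]
\end{thm}

\begin{proof}
The product operator $P_I$ has asymptotic velocity
$\sv_I=2\xi+\sv^I\in\fa_I\oplus\fa^I$. Here $\xi$ is the Fourier variable in
$\fa_I$, and $\sv^I$ is the direct integral of the asymptotic velocities of the
$P^I_b$. Thus $\widetilde\cH_I=\Ran1_{\fa_I^+}(\sv_I)$.

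Let $O=\{x_j>0,\ j\in I\}$ and $h\in C_c(O)$. For large $t$ we have
$J_Ih(\mu/t)=h(\mu/t)$, and
\[
e^{-itP_I}h(\sv_I)-h(\mu/t)e^{-itP_I}\to0
\]
strongly. By Proposition~\ref{prop:DS}, $e^{itP}J_Ie^{-itP_I}$ converges on
$\Ran1_O(\sv_I)$ to an isometry which intertwines $\sv_I$ with $\sv$. In the same
way $e^{itP_I}J_I^*e^{-itP}$ converges on $\Ran1_O(\sv)$, and the two limits are
inverse to each other. Now restrict to the spectral subspaces of
$\fa_I^+\subset O$.
\end{proof}

\begin{lemma}\label{lem:Z}
The space $\cZ(P)$ contains all eigenfunctions, and the spectrum of $P$ on
$\cZ(P)$ is contained in $\cT\cup\pspec(P)$. If $\cT$ is countable, then
$\cZ(P)$ is the closed span of the eigenfunctions.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $U$ be as in \eqref{eq:kato}, and suppose that
$u=1_U(P)u\in\cZ(P)$. For every $\delta>0$,
\[
\|u\|^2=\lim_{T\to\infty}\frac1T\int_T^{2T}
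\|1_{|\mu|\leq\delta T}\,e^{-itP}u\|^2dt\leq C\delta\|u\|^2 .
\]
So $u=0$. The last assertion follows because an operator with countable spectrum
has a basis of eigenvectors.
\end{proof}

Applied to the fibres, the lemma gives $\cH_I^+\subset\widetilde\cH_I$. So the
$\Omega_I^+$ exist and are isometries with orthogonal ranges. These ranges lie in
$L^2_{\mathrm{ac}}(P)$, because $P_I$ is absolutely continuous. If $\cT$ is
countable, then so is the threshold set of every fibre. Then
$\cH_I^+=\widetilde\cH_I$ and $\cZ(P)=L^2_{\mathrm{pp}}(P)$. This proves
Theorem B, except for case (ii).

\section{Bands of thresholds in rank two}

Now let $r=2$ and $P^{\{1,2\}}\equiv\lambda_0$, and assume (S). We write $j$ for
$\{j\}$, and $k$ for the other index. The only threshold of $P^j_b$ is
$\lambda_0$, so $\cH^+_I=\widetilde\cH_I$ for all $I$. By Lemma~\ref{lem:Z} and
Theorem A, the spectrum of $P$ on $\cZ(P)$ lies in $(-\infty,\lambda_0]$. We
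must show that it has no absolutely continuous part.

Fix $f\in C_c^\infty(M)$, and put
\[
u=(P-z)^{-1}f,\qquad z=\lambda+i\eta,\quad\lambda<\lambda_0,\quad0<\eta<1/2 .
\]
If $Q$ is a Hilbert--Schmidt operator and $f'\in L^2$, then
$Q(P-\lambda-i\eta)^{-1}f'$ has a limit as $\eta\to0$ for almost every $\lambda$
\cite[\S6.1]{Y2}. Apply this with $Q=\chi(P+i)^{-n}$ and $f'=(P+i)^nf$, where
$\chi\in C_c^\infty(M)$ and $n$ is large. For almost every $\lambda$, it follows
that $u$ is bounded in $L^2_{\mathrm{loc}}$. We fix such a $\lambda$, and prove
that
\begin{equation}\label{eq:goal}
\operatorname{dist}\big(u,\ \Ran\Omega_1^+\oplus\Ran\Omega_2^+\big)
=o(\eta^{-1/2}),\qquad\eta\to0 .
\end{equation}
This suffices. Indeed, if $f_0$ is the projection of $f$ to $\cZ(P)$, then
\eqref{eq:goal} gives $\frac\eta\pi\|(P-z)^{-1}f_0\|^2\to0$. So the absolutely
continuous part of the spectral measure of $f_0$ vanishes, and such $f_0$ are
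dense in $\cZ(P)$.

Constants below may depend on $f$ and $\lambda$, but not on $\eta$.

\subsection{A weighted estimate inside the band}
At energies below $\lambda_0$ the interior of the chamber is classically
forbidden. Near the corner, $T_1$ and $T_2$ are orthogonal to the angular fields
up to vanishing errors. So there are vector fields $e_a\in\cN_1+\cN_2$ with
\[
P\in\Delta_\fa+\lambda_0+\sum e_a^*e_a+\rho_1\Dee^2+\rho_2\Dee^2 .
\]
Thus $P\geq\lambda_0-o(1)$ on functions supported where
$\sigma=\min(x_1,x_2)$ is large. Agmon's argument, with bounded approximations
to the weight $(m+m_0)^{-3}e^{\gamma\sigma}$ for $m_0$ large and $\gamma>0$
small, gives
\begin{equation}\label{eq:agmon}
\big\|m^{-3}e^{\gamma\sigma}|u|_1\big\|\leq C(1+\|m^{-3}u\|).
\end{equation}
In the same way $P^j_b\geq\lambda_0-o(1)$ near infinity in the fibre. So for
$\lambda'<\lambda_0$, the spectrum of $P^j_b$ up to $\lambda'$ consists of a
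bounded number of eigenvalues, whose eigenfunctions decay exponentially,
uniformly in $b$. Thus, for some $\gamma'>0$,
\begin{equation}\label{eq:agmon2}
e^{\gamma'x_k}1_{(-\infty,\lambda']}(P^j)\quad\text{is bounded}.
\end{equation}

Let $\psi_j=\theta(x_j/(x_k+S))$, with $S$ so large that $J_j=1$ and $w_j\geq2$
on $\supp\psi_j$. On this support $x_j$, $w_j$ and $m$ are comparable. Put
$u_j=\psi_ju$ and $f_j=(P-z)u_j$.

\begin{lemma}\label{lem:hardy}
For some $c>0$, the norms $\|m^{-2}u\|$, $\|e^{cm}f_j\|$ and $\|u-u_1-u_2\|$ are
bounded as $\eta\to0$.
\end{lemma}

\begin{proof}
On the supports of $d\psi_j$ and $1-\psi_1-\psi_2$ we have $m\leq C(1+\sigma)$.
So by \eqref{eq:agmon},
\begin{equation}\label{eq:fj}
\|e^{cm}f_j\|+\|u-u_1-u_2\|\leq C(1+\|m^{-3}u\|).
\end{equation}
Apply Lemma~\ref{lem:virial} to $u_j$, with $F=w_j-\log w_j$ near
$\supp\psi_j$. The angular term is nonnegative, so
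\[
\langle u_j,\bD^2F\,u_j\rangle\geq
\int\big(4w_j^{-2}|p_ju_j|^2-6|\omega_j|^4w_j^{-4}|u_j|^2\big)
-C\int e^{-cm}|u_j|_1^2 .
\]
Expanding $\int w_j^{-2}|ip_ju_j-\frac32|\omega_j|^2w_j^{-1}u_j|^2\geq0$ and
using \eqref{eq:gjk}, we obtain the Hardy inequality
\[
4\int w_j^{-2}|p_ju_j|^2\geq9|\omega_j|^4\int w_j^{-4}|u_j|^2
-C\int e^{-cm}|u_j|^2 .
\]
Since $9>6$, these two inequalities and \eqref{eq:upper} give
\[
\int m^{-4}|u_j|^2\leq C\int|u_j|_1|f_j|+C\int e^{-cm}|u_j|_1^2 .
\]
By \eqref{eq:agmon} and \eqref{eq:fj}, it follows that
$\|m^{-2}u\|\leq C(1+\|m^{-3}u\|)$. Outside a compact set the last term can be
absorbed, and on a compact set $u$ is bounded by the choice of $\lambda$.
\end{proof}

\subsection{Slow waves}
Let $w=w_j/|\omega_j|$ be the Euclidean coordinate on $\fa_j$, and let
$D=-i\partial_w$. Choose $\chi\in C_c^\infty((-\infty,\lambda_0);[0,1])$ equal to
$1$ on the part of the spectrum of $P^j$ below $\lambda$. On $M_j$ define
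\[
\varphi=\chi(P^j)\,\theta(\eta^{-1/8}D)\,\theta(\eta^{1/2}w)\,u_j .
\]
This is the part of $u_j$ which is far out and moves outward with speed at least
$\eta^{1/8}$. It belongs to $\cH_j^+$.

\begin{lemma}\label{lem:slow}
We have $\|u_j-\varphi\|=o(\eta^{-1/2})$.
\end{lemma}

\begin{proof}
Writing $u=i\int_0^\infty e^{itz}e^{-itP}f\,dt$ and using Lemma~\ref{lem:b}, we
get
\begin{equation}\label{eq:ub}
\|u\|_{\Hb^n}\leq C_n\eta^{-n-1}.
\end{equation}
Let $l=\log(1/\eta)$. By \eqref{eq:ub}, \eqref{eq:diff} and
Lemma~\ref{lem:hardy}, there is $A$ such that $(P_j-z)u_j=O(\eta)$ in
$L^2(w\geq Al)$. By Lemma~\ref{lem:hardy} we can choose $w_0\in[Al,Al+1]$ so that
the restriction $y=u_j|_{w=w_0}$ has norm $O(l^2)$ in $L^2(Y_j)$. Put
\[
\tilde u=1_{w\geq w_0}\,e^{i\kappa(w-w_0)}y,\qquad
\kappa=(z-P^j)^{1/2},\quad\im\kappa>0 .
\]
The resolvent of $P_j$ on $\{w\geq w_0\}$, with Dirichlet condition, has norm at
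most $1/\eta$. Hence $u_j-\tilde u=O(1)$ on $\{w\geq w_0\}$. On $\{w\leq w_0\}$
it is $O(l^2)$. So it suffices to prove the lemma with $\tilde u$ in place of
$u_j$.

By the spectral theorem for $P^j$, we may treat $\kappa$ as a number and
estimate the function $1_{w\geq w_0}e^{i\kappa(w-w_0)}$. Since
$2\re\kappa\im\kappa=\eta$, its squared norm is $\re\kappa/\eta$. If
$\re\kappa\leq3\eta^{1/8}$, this is at most $3\eta^{-7/8}$. Otherwise the
spectral value lies below $\lambda$, so $\chi=1$. The part of the function in
$w\leq2\eta^{-1/2}$ then has squared norm $O(\eta^{-1/2})$. Its Fourier
transform has modulus $c|\xi-\kappa|^{-1}$, so the part in
$\xi\leq2\eta^{1/8}$ has squared norm $O(\eta^{-1/8})$. Altogether,
\[
\|u_j-\varphi\|^2\leq C\eta^{-7/8}l^4 .\qedhere
\]
\end{proof}

\subsection{Outgoing waves}
The last step is an argument of Enss type \cite{Enss}.

\begin{lemma}\label{lem:cook}
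The norm $\|J_j\varphi-\Omega_j^+\varphi\|$ is bounded as $\eta\to0$.
\end{lemma}

\begin{proof}
For $t\geq0$ put $\varphi_t=e^{-itP_j}\varphi$ and
$\tau=\eta^{-1/2}+\eta^{1/8}t$. Both $t$ and $1/\eta$ are at most $\tau^2$. By
Lemma~\ref{lem:b}, $e^{isP^j}$ has polynomially bounded norm from $\Hb^{2n}$ to
$\Hb^n$. Hence $\chi(P^j)$ is bounded between these spaces, by Fourier inversion.
With \eqref{eq:ub}, this shows that every norm $\|\varphi_t\|_{\Hb^n}$ is bounded
by a power of $\tau$.

The kernel of $e^{-itD^2}\theta(\eta^{-1/8}D)$ is an oscillatory integral with
phase $(w-w')\xi-t\xi^2$. If $w\leq\tau/2$, $w'\geq\eta^{-1/2}$ and
$\xi\geq\eta^{1/8}$, the derivative of this phase has modulus at least
$c(\tau+|w|+w'+t\xi)$. Each differentiation in $\xi$ costs at most
$C/\xi\leq C\tau^{1/4}$. Integration by parts therefore shows that
$\varphi_t=O(\tau^{-\infty})$ in $L^2(w\leq\tau/2)$. By \eqref{eq:agmon2}, the
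same holds in $L^2(x_k\geq\delta\tau)$ for any $\delta>0$. Since
$w_j=|\omega_j|^2x_j+\langle\omega_j,\omega_k\rangle x_k$, there is $c>0$ such
that $\varphi_t=O(\tau^{-\infty})$ in $L^2(x_j\leq2c\tau)$. By interpolation,
its b-derivatives are $O(\tau^{-\infty})$ in $L^2(x_j\leq c\tau)$.

By \eqref{eq:diff}, $PJ_j-J_jP_j$ is a b-differential operator with coefficients
$O(e^{-x_j})$, supported in $x_j\geq0$. Hence
$\|(PJ_j-J_jP_j)\varphi_t\|=O(\tau^{-\infty})$, and
\[
\|J_j\varphi-\Omega_j^+\varphi\|\leq C\int_0^\infty\tau^{-2}dt=C\eta^{3/8}.
\qedhere
\]
\end{proof}

Since $J_ju_j=u_j$, Lemmas~\ref{lem:slow} and \ref{lem:cook} show that $u_j$ lies
within $o(\eta^{-1/2})$ of $\Ran\Omega_j^+$. By Lemma~\ref{lem:hardy},
$u-u_1-u_2$ is bounded. This proves \eqref{eq:goal}, and completes the proof of
Theorem B.

\end{document}
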